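# Tight Inapproximability of Deterministic Two-Stage Mechanism Design

Claude

*Autonomous unpublished manuscript*

## Abstract

Dynamic mechanism design studies how to sell to a buyer who learns his values over time. In its most basic version, a seller has one item today and another tomorrow, and the buyer's two values are correlated. Papadimitriou, Pierrakos, Psomas and Rubinstein proved that the optimal deterministic, ex-post individually rational (IR) mechanism is NP-hard to compute. Whether it can be approximated within a constant factor was left open.

Our main result is that, for every $\epsilon>0$, this problem is NP-hard to approximate within a factor $(N+M)^{1-\epsilon}$, where $N$ is the number of first-stage values and $M$ is the number of positive second-stage values. This holds even when both marginal distributions are regular. The bound is essentially tight, because posting a monopoly price in each stage is a $\min\{N,M\}$-approximation. The proof builds on the exponential separation of types that Castiglioni, Chen, Li, Xu and Zuo developed for Bayesian contract design.

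We also show that (a) the worst-case gap between randomized and deterministic mechanisms is $\Theta(N)$, and (b) under ex-ante IR, the optimal deterministic mechanism admits a PTAS but no FPTAS unless P = NP. The latter answers a second question of Papadimitriou et al.

## 1 Introduction

Many sellers meet the same buyer repeatedly, and the buyer does not know at the first meeting what later items will be worth to him. A seller can profit from this uncertainty by letting today's purchase determine tomorrow's price. Economists have long studied such schemes under the names *sequential screening* and *dynamic mechanism design* [3, 11]. Two requirements are natural in practice. The mechanism should be *deterministic*, and it should be *ex-post IR*, so that a truthful buyer never pays more than the value of what he receives.

Papadimitriou, Pierrakos, Psomas and Rubinstein [16] initiated the computational study of this problem, with one buyer, two stages and an explicitly given joint distribution. They proved that the optimal deterministic ex-post IR mechanism is strongly NP-hard to compute. They also gave polynomial-time algorithms for independent stages, for a constant number of first-stage values, and for randomized mechanisms.

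Their hardness result concerns exact optimization. A constant approximation follows from work of Liu and Psomas [13] when the marginals have monotone hazard rate. Outside this class, the journal version of [16] reports: "*we are not aware of any algorithms that give a constant approximation, even for a single buyer and two correlated stages*." Since the randomized optimum is efficiently computable, the case at issue is the deterministic one. The same paper raises a second question, about a weaker participation constraint: "*we do not know whether computing the optimal deterministic ex-ante IR mechanism is tractable for correlated stages*." To our knowledge, both questions have remained open. This paper answers both.

### 1.1 Main Result and Techniques

Our main result is a reduction from maximum independent set to two-stage mechanism design. It preserves the optimum up to a constant factor, and the support sizes $N$ and $M$ are linear in the number of vertices. It has the following consequences.

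- For every $\epsilon>0$, it is NP-hard to approximate the optimal deterministic ex-post IR revenue within a factor $(N+M)^{1-\epsilon}$, even for regular marginals. Selling the items separately achieves the factor $\min\{N,M\}$. So, in the worst case, no efficient algorithm does much better than ignoring the dynamics.
- Randomization can increase revenue by a factor $\Omega(N)$, and this is tight. That the gap is unbounded was shown in [16].

The starting point is the reduction of Castiglioni, Chen, Li, Xu and Zuo [6] from multi-parameter to single-parameter contract design. They place each type on its own exponential scale, so that one number selects the part of the instance relevant to that type. They offset the scales with the prior, so that every type matters to the objective. They also add a dummy type of large probability, which makes unconditional payments too expensive.

We use all three devices, but the one number that carries many parameters is now the *second-stage price*. With exponentially spaced second-stage values, this price becomes a position on a ladder, on which each type can have an arbitrary increasing valuation. As a warm-up, we use the ladder to determine the worst-case gap between dynamic and static mechanisms.

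Scale separation makes the levels of the ladder nearly independent, whereas encoding a graph requires distant levels to interact. The new ingredient creates this interaction from ex-post IR. A type's first-stage value acts as his budget, and the seller may not offer a menu in which all his favorite options exceed that budget. This restriction binds however unlikely the type is. We add $2n$ very unlikely types that are indifferent between options on far-apart scales. If the seller profits at a high level, she must appease these types at lower levels, and doing so destroys her revenue on a vertex cover.

Finally, we show that ex-post IR is the source of the inapproximability. Under ex-ante IR, a smoothed version of revenue is approximately a sum of terms that each involve only nearby scales. This gives a PTAS by dynamic programming.

### 1.2 Additional Discussion on Related Works

Courty and Li [11] study menus of refund contracts for stochastically ordered types, and Krähmer and Strausz [12] add ex-post participation constraints. Constant approximations for independent stages appear in [1, 14]. Zhang and Conitzer [17] study general dynamic environments and give efficient algorithms for randomized mechanisms when the horizon is constant.

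Geometric values with inversely proportional probabilities predate [6]. They occur in hardness proofs for pricing [5] and in the examples of [16]. Reductions from independent set are used in [16] for exact optimization, and in [4, 7] to rule out constant approximations for menus of contracts. In the latter models a menu entry contains a payment for every outcome. Ours contains just two prices and one bit.

The work closest to Section 5 is that of Chawla, Rezvan, Teng and Tzamos [9]. They give a PTAS and prove strong NP-hardness for pricing totally ordered items. We borrow their view of a purchase as a sequence of upgrades, optimized by dynamic programming over price scales. Their theorem does not directly apply here, since a second-stage price both determines the quality of an option and produces revenue, possibly far more than the up-front payment.

## 2 Preliminaries: Two-Stage Mechanism Design

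There is a seller (she) and a buyer (he). The buyer has one of $N$ types. Type $t$ has probability $\mu_t>0$, value $v_t\ge0$ for the first item, and a finitely supported distribution $F_t$ of his value $w\ge0$ for the second item. He learns $t$ in the first stage and $w$ in the second. As in [16], the $v_t$ are distinct and $0$ lies in the support of every $F_t$. Let $M\ge1$ be the total number of positive second-stage values. All numbers are rationals written in binary, and $[n]=\{1,\dots,n\}$.

**Deterministic Mechanisms.** An *option* $o=(x,p,q)$ consists of an allocation $x\in\{0,1\}$ of the first item, a *fee* $p\in\mathbb R$, and a *strike* $q\in[0,\infty]$ at which the buyer may purchase the second item. Write
$$U_t(q)=\mathbb E_t[(w-q)^+],\qquad R_t(q)=q\Pr\nolimits_t[w\ge q],$$
both equal to zero at $q=\infty$. From option $o$, type $t$ obtains utility $u_t(o)=v_tx-p+U_t(q)$ and makes the expected payment $p+R_t(q)$.

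A deterministic mechanism assigns an option $o_t=(x_t,p_t,q_t)$ to each reported type. This form is without loss of generality [16]. Indeed, after a given first report, let $\pi_1$ and $\pi_0$ be the least second-stage payments with and without the item. Adding $\min\{\pi_0,\pi_1\}$ to the fee and using the strike $(\pi_1-\pi_0)^+$ preserves all utilities and does not lower revenue.

**Definition 2.1.** A mechanism is *incentive compatible* (IC) if $u_t(o_t)\ge u_t(o_{t'})$ for all $t,t'$. It is *ex-post IR* if $p_t\le v_tx_t$ for all $t$. It is *ex-ante IR* if $u_t(o_t)\ge0$ for all $t$.

The ex-post condition says that utility is nonnegative even when $w=0$. The revenue of a mechanism is $\sum_t\mu_t(p_t+R_t(q_t))$. Let $OPT_{\rm post}$ and $OPT_{\rm ante}$ be the suprema of revenue over deterministic IC mechanisms under the two constraints. Let $OPT_{\rm rand}$ be the supremum over randomized mechanisms that are ex-post IR and truthful in both stages. A $\rho$-approximation earns at least a $1/\rho$ fraction of the optimum.

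**Static Mechanisms.** Let $\mathrm{Mye}_1=\max_z z\Pr[v\ge z]$ and $\mathrm{Mye}_2=\max_z z\Pr[w\ge z]$ be the monopoly revenues of the two marginals. Posting the two monopoly prices is IC and ex-post IR, and it earns $OPT_{\rm static}=\mathrm{Mye}_1+\mathrm{Mye}_2$.

We call the distribution of a variable $X$ *equal-revenue* if $z\Pr[X\ge z]$ is the same for all positive $z$ in its support. Its discrete virtual values are negative at $0$, positive at the largest value, and zero in between. Such a distribution is therefore regular.

## 3 Warm-up: An Instance with Tight $OPT_{\rm post}/OPT_{\rm static}$ Ratio

We first determine how much the seller can gain from dynamics. The construction introduces the ladder on which our reduction is built.

**Theorem 3.1.** *Every instance satisfies $OPT_{\rm post}\le\min\{N,M\}\cdot OPT_{\rm static}$. For every $n\ge2$, there is an instance with $N=M=n$ and $OPT_{\rm post}\ge\frac n4\,OPT_{\rm static}$.*

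A *ladder of length $m$* gives each type $t$ a continuous function $V_t:[0,m]\to\mathbb R_{\ge0}$ with $V_t(0)=0$ and a rational slope $d_{t,k}\ge0$ on each segment $[k-1,k]$. For $y\in[k-1,k)$, let $r_t(y)=V_t(k)-V_t(y)$ be the value remaining in the current segment. Set $r_t(m)=0$.

**Lemma 3.2.** *Given a ladder and a rational $\eta\in(0,1]$, let $\lambda=\eta/m$. In polynomial time, one can compute positive integers $w_1,\dots,w_m$ with $w_k\ge2w_{k+1}$ and distributions $F_t$ with support $\{0,w_1,\dots,w_m\}$ such that, for all $t$ and all $y\in[0,m]$,*
$$U_t(q(y))=V_t(y)+\lambda y,\qquad r_t(y)\le R_t(q(y))\le r_t(y)+2\eta .$$
*Here $q:[0,m]\to[0,w_1]$ is the decreasing bijection that linearly interpolates $q(k-1)=w_k$ and $q(m)=0$.*

**Proof.** Let $D=1+\max_{t,k}d_{t,k}$ and $B=\lceil2D/\lambda\rceil$. Put $e_{t,k}=d_{t,k}+\lambda\in[\lambda,D]$ and $\Delta_k=B^{m+1-k}$. Define
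$$w_{m+1}=0,\qquad w_k=w_{k+1}+\Delta_k,\qquad \Pr\nolimits_t[w\ge w_k]=e_{t,k}/\Delta_k\quad(k\in[m]).$$
These probabilities strictly increase with $k$, since $B\lambda>D$. The last is at most $D/B\le1/2$. So they define a distribution with the stated support.

On $(w_{k+1},w_k]$, the function $z\mapsto\Pr_t[w\ge z]$ is constant and has integral $e_{t,k}$. The first claim follows from $U_t(q)=\int_q^\infty\Pr_t[w\ge z]\,dz$.

For $y\in[k-1,k)$ we have $q(y)=w_{k+1}+(k-y)\Delta_k$. Hence
$$R_t(q(y))=r_t(y)+\lambda(k-y)+e_{t,k}\,w_{k+1}/\Delta_k .$$
Since $w_{k+1}/\Delta_k\le2/B$, each of the last two terms lies in $[0,\lambda]$. The same estimate gives $w_k\ge2w_{k+1}$. At $y=m$, both $R_t(q(y))$ and $r_t(y)$ vanish. $\square$

**Ladder Coordinates.** Lowering a strike above $w_1$ to $w_1$ changes no utility and lowers no payment. We may therefore assume that all strikes have the form $q(y)$. We write $\langle x,y,f\rangle$ for the option $(x,\,f+\lambda y,\,q(y))$, and we call $y$ its *position* and $f$ its *net fee*. For type $t$, this option has
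$$\text{utility}=v_tx+V_t(y)-f,\qquad f+r_t(y)\le\text{payment}\le f+r_t(y)+3\eta. \tag{1}$$

**Proof of Theorem 3.1.** Fix an IC, ex-post IR mechanism. Type $t$ contributes at most $\mu_tv_t+\mu_tR_t(q_t)\le OPT_{\rm static}$ to its revenue. This gives the factor $N$.

For the factor $M$, note that a type with $x_t=0$ pays at most $\mathbb E_t[w]$. Let $p^*$ be the least fee of an option that allocates the first item, if there is one. A type with $x_t=1$ has $v_t\ge p_t\ge p^*$. By IC his utility is at least $v_t-p^*$, so he pays at most $p^*+\mathbb E_t[w]$. Thus
$$OPT_{\rm post}\le\mathrm{Mye}_1+\mathbb E[w]\le\mathrm{Mye}_1+M\cdot\mathrm{Mye}_2 . \tag{2}$$
(For independent stages, the first inequality appears in [13].)

For the lower bound, let $S_j=(10n)^j$ and use a ladder of length $n$ with $\eta=1$. Type $j\in[n]$ has slope $8nS_j$ on $[j-1,j]$ and slope zero elsewhere. Set $v_j=2S_j+1$ and $\mu_j=C/S_j$, where $C$ normalizes the probabilities.

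Assign type $j$ the option $\langle1,j-\frac12,2S_j\rangle$, whose fee is at most $v_j$. The quantity $V_j(y)-f$ is positive for this option and negative for all the others, so the mechanism is IC. By (1), type $j$ pays at least $4nS_j$, and the revenue is at least $4n^2C$.

On the other hand, $\mathrm{Mye}_1\le\max_j 3S_j\cdot2C/S_j=6C$. At any position, at most one type has $r_j(y)>0$. So $\mathrm{Mye}_2\le8nC+2\sum_jC/S_j\le(8n+1)C$, and $OPT_{\rm static}\le15nC$. $\square$

## 4 A Reduction from Independent Set to Two-Stage Mechanism Design

In the warm-up, the seller profits from all $n$ levels at once. We now restrict her to a set of levels that is essentially independent in a given graph $G$. Let $\alpha(G)$ denote the independence number.

**Theorem 4.1.** *There is a polynomial-time algorithm that maps a graph $G$ on $n\ge2$ vertices to an instance with $N=3n+1$, $M=4n$ and equal-revenue marginals such that, for $\kappa=1/(100n^2)$,*
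$$n\kappa\,\alpha(G)\le OPT_{\rm post}\le22\,n\kappa\,\alpha(G).$$
*Any $\rho$-approximate deterministic ex-post IR mechanism can be converted in polynomial time into an independent set of size at least $\alpha(G)/(22\rho)$.*

Section 4.1 gives the implications. Sections 4.2 and 4.3 present the construction and the main argument, and Sections 4.4 and 4.5 prove its two lemmas.

### 4.1 Implications of Theorem 4.1

**Corollary 4.2.** *For every $\epsilon\in(0,1)$, it is NP-hard to approximate $OPT_{\rm post}$ within a factor $(N+M)^{1-\epsilon}$, even when both marginals are regular.*

**Proof.** Zuckerman [18] proved that, for every $\delta>0$, it is NP-hard to approximate $\alpha(G)$ within a factor $n^{1-\delta}$. By Theorem 4.1, an algorithm as in the statement would approximate $\alpha(G)$ within $22(7n+1)^{1-\epsilon}$. This is at most $n^{1-\epsilon/2}$ for large $n$. $\square$

**Corollary 4.3.** *The supremum of $OPT_{\rm rand}/OPT_{\rm post}$ over instances with at most $N$ types is $\Theta(N)$.*

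The proof applies the construction to a complete graph and is given in Appendix A.

**Remark 4.1.** Our instances contain exponentially large numbers, of polynomial bit length. This is unavoidable for polynomial hardness factors. If all positive second-stage values lie in $[1,H]$, then $\mathbb E[w]\le(1+\ln H)\mathrm{Mye}_2$, and (2) gives a $(1+\ln H)$-approximation. We leave open whether a constant factor is achievable when all numbers are polynomially bounded.

### 4.2 Construction of the Reduction

Let the vertex set be $[n]$, and let $S_j=(10n)^j$. For each vertex $j$ there are three types of *level* $j$: a *customer* $b_j$, a *guard* $g_j$ and a *watcher* $h_j$. There is also a dummy type, denoted $0$.

**The Ladder.** The ladder has length $4n$. *Block* $j$ is the interval $[4j-4,4j]$. Its four segments are called, in order, the *flag*, *toll*, *sale* and *release* segments. The table shows the value to which each function rises along a segment. A dash means that the function is constant there. All three functions are zero before block $j$.

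| Segment | $V_{b_j}$ | $V_{g_j}$ | $V_{h_j}$ |
|---|---|---|---|
| flag of block $j$: $[4j-4,\,4j-3]$ | – | $S_j+6$ | – |
| toll of block $j$: $[4j-3,\,4j-2]$ | – | – | – |
| sale of block $j$: $[4j-2,\,4j-1]$ | $8nS_j$ | – | – |
| release of block $j$: $[4j-1,\,4j]$ | – | $2S_j+6$ | $2S_j+6$ |
| flag of block $k>j$ | – | – | $S_k+6$ if $jk$ is an edge, otherwise – |
| toll of block $k>j$ | – | $2S_k+6$ | – |
| sale and release of block $k>j$ | – | – | – |

These functions are nondecreasing because $S_{k+1}\ge20S_k$. Lemma 3.2 with $\eta=1$ gives the distributions of all non-dummy types. In particular, $\mathbb E_t[w]=V_t(4n)+1$ for these types.

**First-Stage Values and Probabilities.** Set $v_0=0$ and
$$v_{g_j}=2S_j+1,\qquad v_{h_j}=2S_j+1+\frac1{S_n},\qquad v_{b_j}=2S_j+1+\frac2{S_n}.$$
For $t\ne0$, let $v_t^+$ be the next larger first-stage value, or $\infty$ if there is none. Put $\mu_t=\kappa(1/v_t-1/v_t^+)$. The dummy receives the remaining probability $\mu_0\ge1/2$. Then $\Pr[v\ge v_t]=\kappa/v_t$ for $t\neq0$, so the first marginal is equal-revenue. Directly from the definitions,
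$$\frac{\kappa}{4S_j}\le\mu_{b_j}\le\frac{\kappa}{2S_j},\qquad \mu_{g_j},\ \mu_{h_j}\le\frac{\kappa}{4S_j^2S_n}. \tag{3}$$
The quantity $v_t+\mathbb E_t[w]$ is at most $10nS_j$ for $t=b_j$, and at most $5S_n$ for guards and watchers. Therefore
$$\mu_{b_j}\big(v_{b_j}+\mathbb E_{b_j}[w]\big)\le5n\kappa,\qquad\sum_{t\text{ guard or watcher}}\mu_t\big(v_t+\mathbb E_t[w]\big)\le\kappa. \tag{4}$$

**The Dummy's Distribution.** We choose $F_0$ to make the second marginal equal-revenue. Let $\nu_k=\sum_{t\ne0}\mu_t\Pr_t[w=w_k]$. At most one customer has positive slope on any segment. Hence Lemma 3.2, (3) and (4) give
$$\nu_kw_k\le\sum_{t\ne0}\mu_tR_t(w_k)\le\kappa+4n\kappa+2\sum_j\mu_{b_j}\le5n\kappa .$$
Let $\pi_k=10n\kappa\,(1/w_k-1/w_{k-1})$, with $1/w_0=0$. Since $w_{k-1}\ge2w_k$, we have $\pi_k\ge5n\kappa/w_k\ge\nu_k$. Define $\Pr_0[w=w_k]=(\pi_k-\nu_k)/\mu_0$. Then
$$\sum_k w_k\Pr\nolimits_0[w=w_k]\le2\cdot4n\cdot10n\kappa<1 .$$
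As every $w_k\ge1$, these probabilities sum to less than one, and we put the remaining mass on $0$. The second marginal now satisfies $\Pr[w\ge w_k]=10n\kappa/w_k$. We record that
$$\mathbb E_0[w]\le1,\qquad\mu_0R_0(q)\le\mathrm{Mye}_2=10n\kappa\quad\text{for all }q. \tag{5}$$

### 4.3 Proof Overview and Main Arguments

The theorem rests on the following two lemmas.

**Lemma 4.4.** *For every independent set $I$, there is a deterministic IC, ex-post IR mechanism with nonnegative fees and revenue at least $n\kappa|I|$.*

**Lemma 4.5.** *From any deterministic IC, ex-post IR mechanism, one can compute in polynomial time an independent set $I$ such that the revenue of the mechanism is at most $22n\kappa|I|$.*

Here is the intuition. Customer $b_j$ can afford only a fee of about $2S_j$, so most of his potential payment comes from the strike. The seller loses this payment if some option with a comparable fee lies beyond the sale segment of block $j$.

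Suppose that the seller profits from a customer of level higher than $j$. That customer's option attracts the guard $g_j$, who cannot afford it. The seller has two ways to satisfy the guard. She can give him a position beyond the sale segment, which sacrifices $b_j$. Or she can give him an earlier position at a lower fee. This second option attracts the watcher $h_i$ of every neighbor $i<j$, and satisfying $h_i$ sacrifices $b_i$. So she loses either vertex $j$ or all of its lower neighbors.

Each watcher handles all edges from his vertex to higher ones. This is why $O(n)$ types suffice, as the tight exponent requires.

**Proof of Theorem 4.1.** The construction takes polynomial time and has the stated sizes and marginals. Lemmas 4.4 and 4.5 give the two bounds on $OPT_{\rm post}$. A $\rho$-approximate mechanism earns at least $n\kappa\alpha(G)/\rho$, so Lemma 4.5 returns a set of size at least $\alpha(G)/(22\rho)$. $\square$

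Lemma 4.4 uses no negative fees and Lemma 4.5 permits them. The theorem therefore holds whether or not the seller may pay the buyer.

In both proofs we subtract the constant $v_t$ from the utility of each non-dummy type. We call the result his *surplus*:
$$\phi_t(\langle x,y,f\rangle)=V_t(y)-f-v_t(1-x).$$

### 4.4 Proof of Lemma 4.4

Consider the menu consisting of

- the *null option* $\langle0,0,0\rangle$;
- for each $j\in I$, the *flag option* $\langle1,4j-3,S_j\rangle$ and the *sale option* $\langle1,4j-\frac32,2S_j\rangle$ of block $j$;
- for each $j\notin I$, the *release option* $\langle1,4j,2S_j\rangle$ of block $j$.

We assign each type one of his favorite options, which ensures IC. The dummy prefers the null option, since $\mathbb E_0[w]\le1$ and every other fee is at least $S_1$.

Every option of blocks $1,\dots,j$ allocates the first item and has fee at most $2S_j+1$. For ex-post IR, it thus suffices to show that each type of level $j$ has a favorite option that is null or belongs to one of these blocks.

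*Customers.* The sale or release option of block $j$, whichever is offered, gives $b_j$ positive surplus. Options of later blocks give at most $8nS_j-S_{j+1}<0$. The remaining options have $V_{b_j}(y)=0$ and also give negative surplus. So $b_j$ chooses the sale or release option of his own block.

*Guards.* The flag or release option of block $j$, whichever is offered, gives $g_j$ surplus $6$. For $k>j$, the sale and release options of block $k$ give exactly $6$, and the flag option gives $2S_{k-1}+6-S_k<6$. So no later option is strictly better.

*Watchers.* Let $k>j$. If $jk$ is an edge and the flag option of block $k$ is offered, then it gives $h_j$ surplus $6$. In this case $k\in I$, so $j\notin I$, and the release option of block $j$ also gives $6$. In every other case, an option of block $k$ gives at most
$$2S_{k-1}+6-S_k\le-(2S_j+2)\le-v_{h_j},$$
and the null option gives exactly $-v_{h_j}$.

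The mechanism is therefore IC and ex-post IR. For $j\in I$, customer $b_j$ is at the midpoint of his sale segment, so he pays at least $4nS_j$ by (1). By (3), he contributes at least $n\kappa$. All other payments are nonnegative. $\square$

### 4.5 Proof of Lemma 4.5

If the revenue is negative, any single vertex will do. Assume that it is nonnegative, and write the options as $o_t=\langle x_t,y_t,f_t\rangle$. We first use the dummy to exclude large subsidies.

**Claim 4.6.** *Every type $t$ has $f_t\ge-3$.*

**Proof.** By ex-post IR, no type pays more than $v_t+\mathbb E_t[w]$. By (4) and (5), the revenue is at most
$$\mu_0p_0+10n\kappa+\kappa+5n^2\kappa\le\mu_0p_0+\tfrac12 .$$
As the revenue is nonnegative and $\mu_0\ge1/2$, we get $p_0\ge-1$. The dummy's utility is thus at most $\mathbb E_0[w]+1\le2$. Reporting $t$ would give him at least $-p_t$. Hence $p_t\ge-2$ and $f_t\ge p_t-1\ge-3$. $\square$

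Ex-post IR gives $f_t\le p_t\le v_tx_t$. So, for any two non-dummy types $t,t'$ of level at most $k$,
$$\phi_{t'}(o_t)\ge V_{t'}(y_t)-v_tx_t-v_{t'}(1-x_t)\ge V_{t'}(y_t)-(2S_k+2). \tag{6}$$

Call vertex $j$ *active* if the expected payment of $b_j$ exceeds $3S_j$.

**Claim 4.7.** *If $j$ is active, then $y_{b_j}\ge4j-2$, and both $y_{g_j}$ and $y_{h_j}$ are less than $4j-1$.*

**Proof.** Write $b=b_j$. If $y_b<4j-2$, then $r_b(y_b)=0$. By (1), customer $b$ then pays at most $f_b+3\le2S_j+5\le3S_j$, a contradiction.

Next suppose that $y_t\ge4j-1$ for some $t\in\{g_j,h_j\}$. Then $V_b(y_t)=8nS_j$. By IC and (6),
$$V_b(y_b)-f_b\ge\phi_b(o_b)\ge\phi_b(o_t)\ge8nS_j-(2S_j+2).$$
We also have $r_b(y_b)\le8nS_j-V_b(y_b)$. Together these give $f_b+r_b(y_b)\le2S_j+2$. So $b$ again pays at most $2S_j+5\le3S_j$, a contradiction. $\square$

**Claim 4.8.** *There are no active vertices $i<j<k$ such that $ij$ is an edge.*

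**Proof.** Suppose there are. Since $k$ is active, $y_{b_k}\ge4k-2$, and so $V_{g_j}(y_{b_k})\ge2S_k+6$. By IC and (6),
$$\phi_{g_j}(o_{g_j})\ge\phi_{g_j}(o_{b_k})\ge4 .$$

We next check that $V_{h_i}\ge V_{g_j}$ on $[0,4j-1]$. On $[0,4j-4]$, the function $V_{g_j}$ is zero. On the flag segment of block $j$, both functions are linear and end at $S_j+6$, because $ij$ is an edge. Both are then constant up to $4j-1$.

Since $j$ is active, $y_{g_j}<4j-1$. Using also $v_{h_i}\le v_{g_j}$ and IC, we obtain
$$\phi_{h_i}(o_{h_i})\ge\phi_{h_i}(o_{g_j})\ge\phi_{g_j}(o_{g_j})\ge4 .$$

Since $i$ is active, $y_{h_i}<4i-1$, and so $V_{h_i}(y_{h_i})=0$. Claim 4.6 now gives $\phi_{h_i}(o_{h_i})\le-f_{h_i}\le3$, a contradiction. $\square$

Let $A$ be the set of active vertices. If $|A|\ge2$, let $I$ be $A$ without its largest element. Otherwise let $I=\{1\}$. By Claim 4.8, $I$ is independent. Moreover, $|I|\ge1$ and $|A|\le|I|+1$.

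By (3) and (4), the customer of an active vertex contributes at most $5n\kappa$, and any other customer contributes at most $3\kappa/2$. Guards and watchers contribute at most $\kappa$ in total. The dummy has $p_0\le0$, so by (5) he contributes at most $10n\kappa$. The revenue is therefore at most
$$5n\kappa|A|+\tfrac32n\kappa+\kappa+10n\kappa\le n\kappa\,(5|I|+17)\le22n\kappa|I|.\qquad\square$$

## 5 When Can Deterministic Mechanisms Be Approximated?

The guards and watchers produce almost no revenue. They matter only because of their budgets. We now show that removing the budgets, by requiring only ex-ante IR, makes the problem approximable.

**Theorem 5.1.** *For every rational $\epsilon\in(0,1/14)$, a deterministic IC, ex-ante IR mechanism with revenue at least $(1-14\epsilon)OPT_{\rm ante}$ can be computed in time $(L/\epsilon)^{O(\epsilon^{-2}\log(1/\epsilon))}$, where $L$ is the input length.*

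**Proposition 5.2.** *Computing $OPT_{\rm ante}$ is NP-hard, and there is no FPTAS unless* P = NP.

Proposition 5.2 is proved in Appendix B. Both proofs also apply when all $v_t=0$. This is deterministic sequential screening [11] with no order assumed on the types.

### 5.1 Proof of Theorem 5.1

Write $OPT=OPT_{\rm ante}$. In this section, a *menu* is a finite set of options with nonnegative fees, at least one of which is zero. A *plan* is an option together with the set of second-stage values at which the buyer purchases, which is empty if the strike is infinite. For each type, a plan has an expected value and an expected price.

Let $\mathrm{Rev}(\mathcal M)$ be the revenue of menu $\mathcal M$ when each type picks a utility-maximizing plan, breaking ties toward higher prices. These choices define an IC, ex-ante IR mechanism. Conversely, any such mechanism gives a menu with at least the same revenue. If some fee is negative, raise all fees equally until the least is zero. Otherwise, add the option $(0,0,\infty)$. Hence $OPT=\sup_{\mathcal M}\mathrm{Rev}(\mathcal M)$.

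**Rounding the Menu.** We use a version of the standard discounting argument, usually attributed to Nisan (see [2, 8]).

**Lemma 5.3.** *Suppose that a finite set of plans has values $V,V'$ and nonnegative prices $P,P'$ with*
$$|V-V'|\le\gamma,\qquad(1-\epsilon-\epsilon^2)P-\gamma\le P'\le(1-\epsilon)P .$$
*If plan $a$ maximizes $V-P$ and plan $b$ maximizes $V'-P'$, then $P'(b)\ge(1-3\epsilon)P(a)-4\gamma/\epsilon$.*

**Proof.** Adding the two optimality inequalities gives $P(b)-P'(b)\ge P(a)-P'(a)-2\gamma$. Thus $(\epsilon+\epsilon^2)P(b)\ge\epsilon P(a)-3\gamma$, and so $P(b)\ge(1-\epsilon)P(a)-3\gamma/\epsilon$. Finally, $P'(b)\ge(1-2\epsilon)P(b)-\gamma$. $\square$

Let $H$ be the sum of the largest first-stage and second-stage values, and let $\tau=\epsilon^2OPT_{\rm static}>0$. Define a grid $\Gamma=\{c_0,\dots,c_K\}$ by $c_0=0$ and $c_k=\tau(1+\epsilon^2)^{k-1}$ for $k\ge1$, where $K$ is least with $c_K\ge H$. Then $K$ is polynomial in $L$ and $1/\epsilon$.

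Given a menu, delete the options with fees above $H$ and replace strikes above $H$ by $\infty$. This does not change the revenue. Multiply every fee and finite strike by $1-\epsilon$ and round it down to $\Gamma$. Lemma 5.3 applies to each type with $\gamma=2\tau$, so the loss is at most $3\epsilon\,OPT+8\tau/\epsilon\le11\epsilon\,OPT$. There are finitely many menus on the grid, so one of them earns at least $(1-11\epsilon)OPT$.

**Smoothing the Objective.** As in [10], we measure revenue by the change in utility when prices are scaled. For $s>0$, let $s\mathcal M$ be $\mathcal M$ with all fees and strikes multiplied by $s$. Let $u_t(s\mathcal M)$ be the best utility of type $t$ in this menu. Define
$$\Phi(\mathcal M)=\frac1\epsilon\sum_t\mu_t\big[u_t((1-\epsilon)\mathcal M)-u_t(\mathcal M)\big].$$
The discount raises the utility of each plan by $\epsilon$ times its original price. Applying this to the plans chosen before and after the discount gives, respectively, the two inequalities
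$$\mathrm{Rev}(\mathcal M)\le\Phi(\mathcal M)\le\frac{\mathrm{Rev}((1-\epsilon)\mathcal M)}{1-\epsilon}. \tag{7}$$

A *staircase* $\sigma$ is a sequence of *layers* $(q_{k,0},q_{k,1})$, for $k=0,\dots,K$, with entries in $\Gamma\cup\{\infty,\bot\}$. The symbol $\bot$ means "not offered" and is ordered above $\infty$. We require that $q_{k,x}$ is nonincreasing in $k$ and that layer $0$ is not $(\bot,\bot)$. We identify $\sigma$ with the menu $\{(x,c_k,q_{k,x}):q_{k,x}\ne\bot\}$.

A menu on the grid gives a staircase by letting $q_{k,x}$ be the least strike among its options with allocation $x$ and fee at most $c_k$. This only adds or removes weakly dominated options, so $\Phi$ is unchanged. Therefore
$$\max_\sigma\Phi(\sigma)\ge(1-11\epsilon)OPT. \tag{8}$$

**Decomposing over Scales.** Let $W=O(\epsilon^{-2}\log(1/\epsilon))$ be the least integer with $(1+\epsilon^2)^{W-1}\ge\epsilon^{-4}$.

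**Lemma 5.4.** *There is a function $\tilde\Phi=\sum_{k=0}^K\tilde\Phi_k$ on staircases with $|\tilde\Phi-\Phi|\le\epsilon\,OPT$, where $\tilde\Phi_k$ is efficiently computable from layers $\max\{0,k-W\},\dots,k$.*

**Proof.** Fix a staircase $\sigma$, a type $t$, and $s\in\{1,1-\epsilon\}$. Put
$$a_k=\max_{x:\,q_{k,x}\ne\bot}\big(v_tx+U_t(sq_{k,x})\big),\qquad\beta_k=a_k-sc_k,\qquad m_k=\max_{i<k}\beta_i .$$
The sequence $a_k$ is nondecreasing. By telescoping,
$$u_t(s\sigma)=\max_k\beta_k=\beta_0+\sum_{k=1}^K(\beta_k-m_k)^+ .$$
Define $\tilde u_t(s\sigma)$ by replacing $m_k$ in this sum with $\tilde m_k$. Here $\tilde m_k=m_k$ for $k\le W$, and
$$\tilde m_k=\max\{a_{k-W},\,\beta_{k-W+1},\dots,\beta_{k-1}\}\qquad\text{for }k>W.$$
For $k>W$ and $i\le k-W$, we have $\beta_i\le a_{k-W}=\beta_{k-W}+sc_{k-W}$. Hence $m_k\le\tilde m_k\le m_k+sc_{k-W}$.

Let $k^*$ be the layer of the option that $t$ chooses from $s\sigma$. For $k>k^*$ we have $\beta_k\le m_k\le\tilde m_k$, so the $k$th terms of both sums vanish. It follows that
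$$0\le u_t(s\sigma)-\tilde u_t(s\sigma)\le\sum_{W<k\le k^*}sc_{k-W}\le sc_{k^*}\sum_{i\ge W}(1+\epsilon^2)^{-i}\le\epsilon^2sc_{k^*}.$$
Now $sc_{k^*}$ is the fee that $t$ pays in $s\sigma$. Averaged over types, the error therefore lies between $0$ and $\epsilon^2\mathrm{Rev}(s\sigma)\le\epsilon^2OPT$.

Define $\tilde\Phi$ by substituting $\tilde u$ for $u$ in $\Phi$, and let $\tilde\Phi_k$ collect the terms with index $k$. The two errors enter with opposite signs, so $|\tilde\Phi-\Phi|\le\epsilon\,OPT$. $\square$

**Completing the Proof.** Each layer takes at most $(K+3)^2$ values. Dynamic programming, with the last $W$ layers as the state, finds a staircase $\hat\sigma$ maximizing $\tilde\Phi$ in time $(K+3)^{O(W)}\mathrm{poly}(L)$. By (8) and Lemma 5.4, $\Phi(\hat\sigma)\ge(1-13\epsilon)OPT$. We output the menu $(1-\epsilon)\hat\sigma$. By (7), its revenue is at least $(1-14\epsilon)OPT$. $\square$

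## References

[1] I. Ashlagi, C. Daskalakis, and N. Haghpanah. Sequential mechanisms with ex-post participation guarantees. *EC*, 2016.

[2] M.-F. Balcan, A. Blum, J. Hartline, and Y. Mansour. Mechanism design via machine learning. *FOCS*, 2005.

[3] D. Bergemann and J. Välimäki. Dynamic mechanism design: An introduction. *Journal of Economic Literature*, 57(2), 2019.

[4] M. Bernasconi, M. Castiglioni, and A. Celli. Agent-designed contracts: How to sell hidden actions. arXiv:2402.16547, 2024.

[5] P. Briest. Uniform budgets and the envy-free pricing problem. *ICALP*, 2008.

[6] M. Castiglioni, J. Chen, M. Li, H. Xu, and S. Zuo. A reduction from multi-parameter to single-parameter Bayesian contract design. arXiv:2404.03476, 2024.

[7] M. Castiglioni, A. Marchesi, and N. Gatti. Designing menus of contracts efficiently: The power of randomization. *EC*, 2022.

[8] S. Chawla, J. Hartline, and R. Kleinberg. Algorithmic pricing via virtual valuations. *EC*, 2007.

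[9] S. Chawla, R. Rezvan, Y. Teng, and C. Tzamos. Pricing ordered items. *STOC*, 2022. arXiv:2106.04704.

[10] S. Chawla, Y. Teng, and C. Tzamos. Buy-many mechanisms are not much better than item pricing. *EC*, 2019.

[11] P. Courty and H. Li. Sequential screening. *Review of Economic Studies*, 67(4), 2000.

[12] D. Krähmer and R. Strausz. Optimal sales contracts with withdrawal rights. *Review of Economic Studies*, 82(2), 2015.

[13] S. Liu and C.-A. Psomas. On the competition complexity of dynamic mechanism design. *SODA*, 2018. arXiv:1709.07955.

[14] V. Mirrokni, R. Paes Leme, P. Tang, and S. Zuo. Non-clairvoyant dynamic mechanism design. *Econometrica*, 88(5), 2020.

[15] R. Myerson. Optimal auction design. *Mathematics of Operations Research*, 6(1), 1981.

[16] C. Papadimitriou, G. Pierrakos, A. Psomas, and A. Rubinstein. On the complexity of dynamic mechanism design. *SODA*, 2016; *Games and Economic Behavior*, 2022. arXiv:1407.5373.

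[17] H. Zhang and V. Conitzer. Automated dynamic mechanism design. *NeurIPS*, 2021.

[18] D. Zuckerman. Linear degree extractors and the inapproximability of Max Clique and Chromatic Number. *Theory of Computing*, 3, 2007.

## A Missing Proofs in Section 4

### A.1 Proof of Corollary 4.3

Fix a randomized mechanism and a type $t$. Averaged over the seller's coins, the second stage is a truthful single-item mechanism for $F_t$. By ex-post IR, the total payment at $w=0$ is at most $v_t$. A posted price is optimal for selling one item to one buyer [15], so type $t$ pays at most $v_t+\max_qR_t(q)$ in expectation. Thus $OPT_{\rm rand}\le N\cdot OPT_{\rm static}\le N\cdot OPT_{\rm post}$.

For the lower bound, apply Theorem 4.1 to the complete graph, so that $OPT_{\rm post}\le22n\kappa$. Offer the null option and one lottery for each $k\in[n]$. Lottery $k$ allocates the first item for the fee $2S_k$. A fair coin then sets the strike to $q(4k-\frac32)$ or to $\infty$.

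The dummy prefers the null option. A type $t$ of level $j<k$ has $V_t(4k-\frac32)\le2S_k+6$. His surplus from lottery $k$ is thus at most $\frac12(2S_k+7)-2S_k<-v_t$. So each type of level $j$ chooses the null option or a lottery $k\le j$, and the resulting mechanism is truthful and ex-post IR for every outcome of the coin.

Customer $b_j$ has surplus at least $2nS_j-2S_j>0$ from lottery $j$, and negative surplus from the earlier ones. He therefore chooses lottery $j$ and pays at least $2nS_j$. By (3), $OPT_{\rm rand}\ge n^2\kappa/2\ge\frac n{44}OPT_{\rm post}$, where $N=3n+1$. $\square$

## B Missing Proofs in Section 5

### B.1 Proof of Proposition 5.2

We again reduce from independent set. The gadget is in the spirit of the hardness proof for ordered items [9], but it must also withstand sales at intermediate positions. We first take all $v_t=0$, and we make these values distinct at the end.

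**Construction.** Let $\eta=1/(100n^3)$. The ladder has $n$ blocks, each made of three *stretches* of $(2n+1)/\eta$ segments. Every rise below is linear along its stretch, and the functions are constant elsewhere.

- For each edge $e=ij$ with $i<j$, type $e$ rises to $2i+1$ on the second stretch of block $i$, and to $2j$ on the second stretch of block $j$. Its weight is $\omega_e=1/(2j-2i-1)$.
- For each vertex $k$, type $A_k$ rises to $2k+1$ on the first stretch of block $k$. Its weight is $2n^2$.
- For each vertex $k$, type $B_k$ rises to $2k$ on the third stretch of block $k$. Its weight is $\frac1{2k}\big(2n^2-1+\sum_{e=kj,\,j>k}(1+\omega_e)\big)$.

The weights $\omega_t$ have total $\Omega\le5n^3$. Set $\mu_t=\omega_t/\Omega$ and apply Lemma 3.2. All slopes are at most $\eta$, so by (1) type $t$ pays between $f_t$ and $f_t+4\eta$.

For $z\in\{0,1\}^n$, define the target net fees
$$f^z_{A_k}=2k+z_k,\qquad f^z_{B_k}=2k(1-z_k),\qquad f^z_{ij}=2i+z_i+(2j-2i-1)z_i(1-z_j).$$
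The weights are chosen so that
$$\sum_t\omega_tf^z_t=Q+\sum_kz_k-\sum_{ij\text{ edge}}z_iz_j ,$$
where $Q$ is the value at $z=0$. If both ends of an edge have $z=1$, changing one of them to $0$ does not decrease this expression. Its maximum is therefore $Q+\alpha(G)$. We show that this is also the maximum of $\sum_t\omega_tf_t$ over IC, ex-ante IR mechanisms.

**Lower Bound.** Given $z$, offer the null option and, for each $k$, the end of block $k$ at net fee $2k+z_k$. Block $k$ is a favorite of $A_k$. It is a favorite of $B_k$ if $z_k=0$, and otherwise $B_k$ prefers the null option.

An edge type $ij$ gets utility $1-z_i$ from block $i$, utility $-z_j$ from block $j$, and negative utility from the other blocks. Assign him block $j$ if $(z_i,z_j)=(1,0)$, and block $i$ otherwise. The net fees are then exactly $f^z$.

**Upper Bound.** Given an IC, ex-ante IR mechanism, set $z_k=0$ if $f_{B_k}>0$, and $z_k=1$ otherwise. Then $f_{B_k}\le f^z_{B_k}$, by IR when $z_k=0$ and by definition when $z_k=1$.

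Let $\delta_k=f^z_{A_k}-f_{A_k}$. If $z_k=1$, then $\delta_k\ge0$ by IR. If $z_k=0$, then IR places $B_k$ beyond the second stretch of block $k$. Type $A_k$ has his full value there, so IC gives $f_{A_k}\le f_{B_k}\le2k$. Again $\delta_k\ge0$.

Consider an edge type $e=ij$. His utility is at least $1-z_i$. This is IR when $z_i=1$, and it follows from the option of $B_i$ when $z_i=0$. There are two cases.

- If $y_e$ lies before the second stretch of block $j$, then $f_e\le2i+1-(1-z_i)\le f^z_e$.
- Otherwise $A_j$ has his full value at $y_e$, so $f_{A_j}\le f_e\le2j-(1-z_i)$. If $(z_i,z_j)=(1,0)$, this gives $f_e\le2j=f^z_e$. For any other pair, it gives $\delta_j\ge z_j+1-z_i\ge1$, and hence $f_e\le2n\delta_j$.

In all cases $f_e\le f^z_e+2n\delta_j$. Each vertex meets fewer than $n$ edges, each of weight at most $1$. So the weighted excess of the edge types is at most $2n^2\sum_j\delta_j$, which is the weighted shortfall of the types $A_j$. Hence $\sum_t\omega_tf_t\le\sum_t\omega_tf^z_t\le Q+\alpha(G)$.

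**Completing the Proof.** We have shown that
$$Q+\alpha(G)\le\Omega\cdot OPT_{\rm ante}\le Q+\alpha(G)+4\eta\Omega,\qquad\eta\Omega\le\tfrac1{20}.$$
Now let $\epsilon=\eta/(20n)$ and give the types distinct first-stage values in $[0,\epsilon^2]$. Both the old and the new optimum are at most $2n+3$. Apply Lemma 5.3 in both directions, with $P'=(1-\epsilon)P$ and $\gamma=\epsilon^2$. It shows that the two optima differ by at most $3\epsilon(2n+3)+4\epsilon\le\eta$.

Let $X$ estimate the new optimum with relative error at most $\eta/(2n+3)$. Then $|\Omega X-Q-\alpha(G)|\le6\eta\Omega<1/2$, so rounding $\Omega X-Q$ gives $\alpha(G)$. The required accuracy is inverse polynomial in $n$, which proves both statements. $\square$
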